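\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,hmargin=2.5cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[A short proof of joint ergodicity]{A short proof of joint ergodicity for functions of polynomial growth}
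\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Donoso, Koutsogiannis and Sun that characterizes joint ergodicity of commuting transformations along a Hardy field function of polynomial growth. We take the van der Corput shifts at separated scales, which makes coefficient tracking and concatenation unnecessary, and we replace degree lowering by an argument with joinings. Host--Kra seminorms are not used. The same proof covers sums of a Hardy field function and a tempered function.
\end{abstract}

\maketitle

\section{Introduction}

Since Furstenberg's proof of Szemer\'edi's theorem \cite{Fu77}, much work has gone into the multiple ergodic averages
\begin{equation}\label{E:avg}
\frac1N\sum_{n=1}^N T_1^{a_1(n)}f_1\cdots T_d^{a_d(n)}f_d .
\end{equation}
Here $(X,\cB,\mu,T_1,\dots,T_d)$ is a \emph{system}, meaning that the $T_i$ are commuting invertible measure preserving transformations of a probability space. The $a_i$ are integer sequences, the $f_i$ are bounded functions, and $Tf=f\circ T$. The simplest possible limit is the product of the integrals. It occurs for a single weakly mixing transformation when the iterates are distinct linear functions \cite{Fu77} or essentially distinct polynomials \cite{Be87}.

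\begin{definition*}
The sequences $(T_1^{a_1(n)})_n,\dots,(T_d^{a_d(n)})_n$ are \emph{jointly ergodic} for $\mu$ if \eqref{E:avg} converges in $L^2(\mu)$ to $\prod_{i=1}^d\int f_i\,d\mu$ for all $f_1,\dots,f_d\in L^\infty(\mu)$. For $d=1$ the sequence is called \emph{ergodic}.
\end{definition*}

Berend and Bergelson settled the case $a_i(n)=n$.

\begin{theorem*}[\cite{BB}]
In any system, $(T_1^n)_n,\dots,(T_d^n)_n$ are jointly ergodic exactly when $T_iT_j^{-1}$ is ergodic for all $i\ne j$ and $T_1\times\dots\times T_d$ is ergodic for $\mu^{\otimes d}$.
\end{theorem*}

The joint ergodicity problem asks for which iterates the two analogous conditions remain necessary and sufficient. They do for generalized linear functions \cite{BLS}, for a single integer polynomial \cite{DKS22}, and for families of integer polynomials \cite{DFKS,FK1,FK2}. See \cite{Ku} for a survey.

Donoso, Koutsogiannis and Sun treated non-polynomial iterates. A Hardy field function $h$ of polynomial growth splits as $h=s_h+p_h+e_h$ \cite[Lemma~A.3]{Ri}. Here $p_h$ is a polynomial, $e_h\to0$, and $s_h$ is either zero or a \emph{strongly non-polynomial} Hardy field function, that is, $x^i\prec s_h\prec x^{i+1}$ for some integer $i\ge0$.

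\begin{theorem}[{\cite[Theorem~1.1]{DKS}}]\label{T:main}
Let $h$ be a Hardy field function of polynomial growth with $\log\prec s_h$, and put $a(n)=[h(n)]$. For every system $(X,\cB,\mu,T_1,\dots,T_d)$, the sequences $(T_1^{a(n)})_n,\dots,(T_d^{a(n)})_n$ are jointly ergodic for $\mu$ if and only if
\begin{itemize}
\item[(i)] $((T_iT_j^{-1})^{a(n)})_n$ is ergodic for $\mu$ whenever $i\neq j$, and
\item[(ii)] $((T_1\times\dots\times T_d)^{a(n)})_n$ is ergodic for $\mu^{\otimes d}$.
\end{itemize}
\end{theorem}

The theorem applies, for instance, to $x^{3/2}$, $x\log x$ and $\sqrt2\,x^5+\log^2x$.

The proof in \cite{DKS} bounds the averages by Host--Kra seminorms. It uses PET induction with the coefficient tracking scheme of \cite{DFKS}, followed by the concatenation theorems of Tao and Ziegler \cite{TZ}. It then applies the joint ergodicity criterion of Frantzikinakis \cite{Fr23}, in the form given in \cite{BFM}, which is proved by degree lowering. Donoso, Koutsogiannis, Kuca, Sun and Tsinas \cite{DKKST1,DKKST2} have since treated families of different Hardy sequences. Their proofs also rest on coefficient tracking, concatenation and a criterion of this kind.

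We prove Theorem~\ref{T:main} without any of these tools. From ergodic theory we assume only the mean ergodic theorem, conditional measures and the basic facts about eigenfunctions. The proof also gives the more general \cite[Theorem~6.1]{DKS}; see Section~\ref{S:general}.

\subsection{Strategy of the paper}
In Section~\ref{S:taylor} we approximate $h$ on short intervals by Taylor polynomials, as in \cite{Fr10,Ts,DKS}. All we keep is that their leading coefficient $\pm M^{-K}$ tends to zero.

In Section~\ref{S:pet} we run Bergelson's PET induction \cite{Be87} relative to a factor, as in \cite{BL}. The induction ends with linear iterates. For $K=2$ a typical slope is
\[
2M^{-2}\bigl(t_1e_1+t_2(e_1-e_2)\bigr),
\]
where $t_1,t_2$ are van der Corput shifts. The hypotheses say nothing about such a mixed direction, and this is why concatenation has been needed. We choose $t_1$ and $t_2$ of different orders of magnitude, so that one term dominates. The slope is also very small. Hence there is an integer step over which the iterate advances by $e_1+o(1)$ or by $e_1-e_2+o(1)$, and the error disappears into the integer part. It follows that a factor is characteristic as soon as the $T_i$ and the $T_iT_j^{-1}$ are weakly mixing relative to it. We have not seen this use of separated scales elsewhere.

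In Section~\ref{S:join} we show that a self-joining which is a product on the Kronecker factor is also a product on some factor of this kind. That independence lifts from the Kronecker factor through compact extensions is an idea of Berg \cite{Berg}, developed by Moreira, Richter and Robertson \cite{MRR}. We give a direct proof of the version we need, using the invariant kernels of Furstenberg \cite{Fu77,Fu81}. In Section~\ref{S:proof} we apply it to the joining that computes the $L^2$ norm of \eqref{E:avg}.

\subsection{Notation}
We write $f\ll g$ if $f=O(|g|)$, $f\prec g$ if $f/g\to0$, and $f\asymp g$ if $f\ll g\ll f$. The symbol $\E_{n\in I}$ is the average over a finite set $I$, and $[\cdot]$ is the integer part, taken in each coordinate. For $u\in\Z^d$ we put $T^u=T_1^{u_1}\cdots T_d^{u_d}$. With $e_1,\dots,e_d$ the standard basis, let
\[
V=\{\pm e_i:1\le i\le d\}\cup\{e_i-e_j:i\ne j\}.
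\]
A \emph{factor} is a sub-$\sigma$-algebra $\cW$ of $\cB$, taken modulo null sets, that is invariant under every $T^u$. We call $T^v$ \emph{weakly mixing relative to $\cW$} if
\begin{equation}\label{E:wm}
\lim_{R\to\infty}\E_{1\le m\le R}\norm{\E(f\cdot T^{mv}g\mid\cW)}_1=0
\end{equation}
for all $f,g\in L^\infty(\mu)$ with $\E(f\mid\cW)=0$.

\section{Approximation by variable polynomials}\label{S:taylor}

A \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. Each of its elements is eventually monotone, and so has a limit in $[-\infty,\infty]$. As usual we assume that it contains $\R$ and $x$, which can be arranged by enlarging it. We use only the following property of the iterates.

\begin{definition*}
A function $b$ is \emph{admissible} if, for some $K\geq1$, it is $C^{K+1}$ on a half-line and
\begin{equation}\label{E:adm}
x^{-K}\prec b^{(K)}(x)\prec 1,\qquad b^{(K+1)}(x)\ll b^{(K)}(x)/x .
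\end{equation}
An integer sequence $a$ is \emph{admissible} if $a(n)=b(n)+O(1)$ for such a function $b$.
\end{definition*}

\begin{lemma}\label{L:hardy}
For $h$ as in Theorem~\ref{T:main}, the sequence $[h(n)]$ is admissible.
\end{lemma}

\begin{proof}
Let $x^i\prec s_h\prec x^{i+1}$, take $b=s_h+p_h$ and $K>\max\{i,\deg p_h\}$, and put $g=b^{(K)}=s_h^{(K)}$. The functions $g$, $x^Kg$ and $xg'/g$ all have limits in $[-\infty,\infty]$.

If the limit of $g$ were nonzero, we would have $x^K\ll s_h$, which is false. If the limit of $x^Kg$ were finite, $K$ integrations would give $s_h=p+O(\log x)$ for a polynomial $p$. Since $\log\prec s_h$, this would force $p/s_h\to1$, contradicting $x^i\prec s_h\prec x^{i+1}$. So $x^{-K}\prec g\prec1$. Finally, by L'H\^opital's rule, $\lim xg'/g=\lim\log|g|/\log x\in[-K,0]$.
\end{proof}

\begin{proposition}\label{P:taylor}
Let $a$ be admissible. For large $N$ there are positive numbers $M=M(N)$ and $A=A(N)$ such that, with $L=L(N)=[AM]$,
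\begin{equation}\label{E:scales}
A\to\infty,\qquad A^C\prec M\ \text{ for every }C,\qquad L\prec N,
\end{equation}
and there are real polynomials $P_N$ of degree $K$ such that
\[
a(N+n)=P_N(n)+O(1)\quad\text{uniformly for }0\le n<L.
\]
The leading coefficient of $P_N$ is $\pm M^{-K}$, with a sign independent of $N$.
\end{proposition}

\begin{proof}
Let $P_N$ be the Taylor polynomial of $n\mapsto b(N+n)$ of degree $K$, and put
\[
M=|b^{(K)}(N)/K!|^{-1/K},\qquad A=\min\{\log M,\ (N/M)^{1/(K+1)}\}.
\]
By \eqref{E:adm}, $b^{(K)}$ eventually has constant sign and $1\prec M\prec N$. This gives \eqref{E:scales}. The logarithmic derivative of $b^{(K)}$ is $O(1/x)$, so on $[N,2N]$ we have $b^{(K)}\ll M^{-K}$, and hence $b^{(K+1)}\ll M^{-K}/N$. The Taylor remainder is therefore $\ll L^{K+1}M^{-K}/N\le A^{K+1}M/N\le1$.
\end{proof}

\section{PET induction with separated scales}\label{S:pet}

Fix a system, and let $K,M,A,L$ be as in Proposition~\ref{P:taylor}. Asymptotic notation refers to $N\to\infty$.

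\subsection{Regular polynomials and PET-tuples}
A \emph{variable polynomial} is a polynomial $q\colon\R\to\R^d$ of degree at most $K$ that depends on $N$. We omit $N$ from the notation.

\begin{definition*}
A variable polynomial is \emph{regular}, of \emph{degree} $k\ge1$ and \emph{exponent} $\theta\ge0$, if for large $N$ it has degree $k$ and leading coefficient
\[
M^{-k}A^{\theta}\,(cv+o(1)),
\]
where $c>0$ and $v\in V$. Here $k,\theta,c,v$ do not depend on $N$.
\end{definition*}

Nothing is assumed about the other coefficients. Since $A\to\infty$, we have the following rule.
\begin{equation}\label{E:sum}
\text{A sum of two regular polynomials with different exponents is regular.}
\end{equation}
Indeed, if the degrees differ, the leading term is that of the summand of larger degree. If they agree, the larger exponent dominates.

A \emph{PET-tuple} is a tuple $\q=(q_1,\dots,q_\ell)$ of variable polynomials in which $q_i-q_j$ is regular for all $i\ne j$. For $f\in L^\infty(\mu)$ put
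\begin{equation}\label{E:Lambda}
\Lambda(\q,f)=\limsup_{N\to\infty}\ \sup_{\norm{f_2}_\infty,\dots,\norm{f_\ell}_\infty\le1}\ \E_{0\le n<L}\Bigl|\int T^{[q_1(n)]}f\cdot\prod_{j=2}^{\ell}T^{[q_j(n)]}f_j\,d\mu\Bigr|.
\end{equation}
The absolute value makes rounding errors harmless, as in \cite[Lemma~3.2]{Ts}.

\begin{lemma}\label{L:round}
Suppose that $u_1,\dots,u_\ell$ are $\Z^d$-valued functions of $N$ and $n$ with
\[
|(u_j-u_1)-(q_j-q_1)|\le C\qquad(1\le j\le\ell,\ 0\le n<L).
\]
Replacing each $[q_j(n)]$ by $u_j(n)$ in \eqref{E:Lambda} gives a quantity that is $\ll_{C,d,\ell}\Lambda(\q,f)$. In particular, if $\q-r=(q_1-r,\dots,q_\ell-r)$ for a variable polynomial $r$, then $\Lambda(\q,f)\ll_{d,\ell}\Lambda(\q-r,f)$.
\end{lemma}

\begin{proof}
Compose the integrand with $T^{[q_1(n)]-u_1(n)}$. The iterates become $[q_j(n)]+\epsilon_j(n)$, where $\epsilon_1=0$ and the $\epsilon_j$ are bounded integer vectors. Bound the absolute value of the integral by its sum over all possible values of $(\epsilon_2,\dots,\epsilon_\ell)$, and absorb $T^{\epsilon_j}$ into $f_j$.
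\end{proof}

We call $\q$ \emph{standard} if $q_\ell=0$ and $\deg q_1\ge\deg q_j$ for all $j$. Its \emph{type} is then $(w_K,\dots,w_1)$, where $w_k$ counts the distinct leading coefficients of the $q_j$ of degree $k$. This does not depend on $N$ for large $N$, because two members of degree $k$ share a leading coefficient exactly when their difference has degree less than $k$. The lexicographic order on types is a well-ordering.

\subsection{The induction}

\begin{proposition}\label{P:pet}
Suppose that $T^v$ is weakly mixing relative to a factor $\cW$ for every $v\in V$. Then, for every standard PET-tuple $\q$ and every $f\in L^\infty(\mu)$,
\[
\Lambda(\q,f)\le\norm{\E(f\mid\cW)}_1 .
\]
\end{proposition}

\begin{proof}
We induct on the type. For type zero we have $\ell=1$ and $\Lambda(\q,f)=|\int f\,d\mu|$, so the claim holds. Let $\ell\ge2$. Since $\Lambda(\q,\cdot)$ is a seminorm bounded by $\norm{\cdot}_1$, it suffices to prove that $\Lambda(\q,f)=0$ when $\E(f\mid\cW)=0$ and $\norm f_\infty\le1$.

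Put $f_1=f$ and $F_n=\prod_{j<\ell}T^{[q_j(n)]}f_j$. As $q_\ell=0$, the average in \eqref{E:Lambda} is at most $\norm{\E_{0\le n<L}\,c_nF_n}_2$ for some numbers $c_n$ of modulus one. Let $D=D(N)\prec L$ be a positive integer, to be chosen below, and fix $R\in\N$. Shifting $n$ by $mD$, with $1\le m\le R$, changes this last average by $o(1)$. Averaging over $m$ and applying the Cauchy--Schwarz inequality gives the van der Corput bound
\begin{equation}\label{E:vdc}
\Lambda(\q,f)^2\le\frac1R+2\,\E_{1\le m\le R}\,\Gamma_m,\qquad
\Gamma_m=\limsup_{N\to\infty}\sup_{f_2,\dots,f_{\ell-1}}\E_{0\le n<L}\Bigl|\int F_n\overline{F_{n+mD}}\,d\mu\Bigr|.
\end{equation}

Fix $m$ and write $t=mD$. If $q_j$ is linear, its two factors in $F_n\overline{F_{n+t}}$ combine into
\begin{equation}\label{E:merge}
T^{[q_j(n)]}\bigl(f_j\cdot T^{[q_j(t)-q_j(0)]+\epsilon}\,\overline{f_j}\bigr),\qquad\epsilon\in\{0,1\}^d.
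\end{equation}
As in Lemma~\ref{L:round}, we remove the dependence of $\epsilon$ on $n$ by summing over its values. The remaining iterates form the tuple
\[
\q'=\bigl(q_1,\dots,q_{\ell-1};\ q_j(\cdot+t)\text{ for those }j\text{ with }\deg q_j\ge2\bigr).
\]

\smallskip
\noindent\textbf{Case 1: $\deg q_1=1$.}
Let $M^{-1}A^\theta(cv+o(1))$ be the slope of $q_1$, and choose $D=[MA^{-\theta}/c]$. By \eqref{E:scales}, $1\prec D\prec L$, and so
\[
q_1(t)-q_1(0)=mv+o(1).
\]
Thus for large $N$ the function in parentheses in \eqref{E:merge}, for $j=1$, is $f\cdot T^{mv+\eta}\overline f$ with $\eta\in\{-1,0,1\}^d$. Here $\q'=(q_1,\dots,q_{\ell-1})$, and $\q'-q_{\ell-1}$ is a standard PET-tuple of smaller type. Lemma~\ref{L:round} and the induction hypothesis give
\[
\Gamma_m\ll_{d,\ell}\sum_{\eta\in\{-1,0,1\}^d}\Lambda(\q',f\cdot T^{mv+\eta}\overline f)
\ll_{d,\ell}\sum_{\eta\in\{-1,0,1\}^d}\norm{\E\bigl(f\cdot T^{mv}(T^\eta\overline f)\mid\cW\bigr)}_1 .
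\]
By \eqref{E:wm}, the bound in \eqref{E:vdc} tends to $0$ as $R\to\infty$.

\smallskip
\noindent\textbf{Case 2: $\deg q_1\ge2$.}
The polynomials $q_i-q_j$, $i\ne j$, which include $q_1,\dots,q_{\ell-1}$, have finitely many exponents. Choose $\tau\in(0,1)$ that is not a difference of two of them, and put $D=[MA^\tau]\prec L$.

We check that $\q'$ is a PET-tuple. The difference $q_i(\cdot+t)-q_j(\cdot+t)$ has the same leading term as $q_i-q_j$. The mixed differences are
\[
q_i(\cdot+t)-q_j=\bigl(q_i(\cdot+t)-q_i\bigr)+(q_i-q_j),\qquad k=\deg q_i\ge2 .
\]
If $q_i$ has leading coefficient $M^{-k}A^\theta(cv+o(1))$, then the first summand has degree $k-1$ and leading coefficient $kt$ times as large, namely
\[
M^{-(k-1)}A^{\theta+\tau}(kmc\,v+o(1)).
\]
So it is regular with exponent $\theta+\tau$. The second summand is zero or, by the choice of $\tau$, regular with a different exponent. By \eqref{E:sum} the sum is regular.

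Among the members of $\q'$ of least degree, choose $r$ with $\deg(q_1-r)$ as large as possible. Then $r\ne q_1$, since $q_1(\cdot+t)$ is another member of the same degree as $q_1$. Moreover,
\[
\deg(q-r)\le\deg(q_1-r)\qquad\text{for every member $q$ of }\q'.
\]
This is clear if $\deg r<\deg q_1$. Otherwise all members have the same degree, so $\deg(q_1-q)\le\deg(q_1-r)$ by the choice of $r$, and we write $q-r=(q_1-r)-(q_1-q)$. Hence $\q'-r$ is standard once its zero entry is listed last.

The members of $\q'$ have the same set of leading terms as $q_1,\dots,q_{\ell-1}$. Subtracting $r$ leaves $w_k$ unchanged for $k>\deg r$ and lowers $w_{\deg r}$ by one. So $\q'-r$ has smaller type than $\q$, and by induction
\[
\Gamma_m\ll\Lambda(\q',f)\ll\Lambda(\q'-r,f)=0 .
\]
This holds for every $m$. Letting $R\to\infty$ in \eqref{E:vdc} completes the proof.
\end{proof}

\section{Lifting independence from the Kronecker factor}\label{S:join}

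In this section $X$ is a compact metric space, the $T_i$ are homeomorphisms, and $T^v$ is ergodic for every $v\in V$.

Each eigenspace of an ergodic transformation is spanned by one function of modulus one, and is preserved by any commuting transformation. So all the $T^v$, $v\in V$, have the same eigenfunctions. They span $L^2(\cK)$, where $\cK$ is the \emph{Kronecker factor}. We also recall the following standard fact (see \cite[Chapter~4]{Fu81}).
\begin{itemize}
\item[(E)] The eigenspace of a product $S_1\times\dots\times S_k$ for an eigenvalue $\zeta$ is the closed span of the functions $\chi_1\otimes\dots\otimes\chi_k$ with $S_i\chi_i=\zeta_i\chi_i$ and $\zeta_1\cdots\zeta_k=\zeta$.
\end{itemize}

A \emph{self-joining} is a measure $\lambda$ on $X^k$ that has all marginals equal to $\mu$ and is invariant under every $T^u\times\dots\times T^u$. We call a factor $\cW$ \emph{$\lambda$-independent} if
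\begin{equation}\label{E:indep}
\int f_1\otimes\dots\otimes f_k\,d\lambda=\prod_{i=1}^k\int f_i\,d\mu\qquad\text{for all }f_1,\dots,f_k\in L^\infty(\cW).
\end{equation}
Because the marginals are $\mu$, the $f_i$ can be approximated one at a time. It therefore suffices to check \eqref{E:indep} on a set of bounded functions whose span is dense in $L^2(\cW)$.

\begin{proposition}\label{P:join}
Let $\lambda$ be a self-joining for which $\cK$ is $\lambda$-independent. Then there is a $\lambda$-independent factor $\cW$ relative to which every $T^v$, $v\in V$, is weakly mixing.
\end{proposition}

We first recall the relative Kronecker factor. Fix a factor $\cW$ and $S=T^v$ with $v\in V$, and let $S$ act diagonally on powers of $X$. Let $\mu_x$ be the conditional measures over $\cW$, so that $\E(f\mid\cW)(x)=\int f\,d\mu_x$ and $T^u_*\mu_x=\mu_{T^ux}$ almost everywhere. Let $\mu_\cW$ be the $S$-invariant measure $d\mu_x(y)\,d\mu(x)$ on $X^2$. A \emph{kernel} is an $S$-invariant function $H\in L^\infty(\mu_\cW)$. It defines a bounded operator on $L^2(\mu)$ by
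\[
H*g(x)=\int H(x,y)g(y)\,d\mu_x(y).
\]
Let $\cC$ be the closed span in $L^2(\mu)$ of the functions $H*g$, where $H$ is a kernel and $g$ is bounded. This space is closed under conjugation and contains $L^2(\cW)$, as we see by taking $H=1$. It is invariant under each $T^u$, since $T^u$ commutes with $S$.

The next lemma is part of the Furstenberg--Zimmer theory \cite{Fu77,Zi}. We include its proof.

\begin{lemma}\label{L:FZ}
\leavevmode
\begin{itemize}
\item[(a)] If $f,g\in L^2(\mu)$ and $f\perp\cC$, then $\E_{1\le m\le R}\norm{\E(f\cdot S^mg\mid\cW)}_1\to0$ as $R\to\infty$.
\item[(b)] There is a factor $\cW^+\supseteq\cW$ with $\cC=L^2(\cW^+)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By density we may assume that $g$ is bounded. The ergodic averages of $g\otimes\overline g$ are uniformly bounded and converge in $L^2(\mu_\cW)$ to a kernel $H$. Since $f\otimes\overline f\in L^1(\mu_\cW)$,
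\[
\E_{1\le m\le R}\norm{\E(f\cdot S^mg\mid\cW)}_2^2
=\int(f\otimes\overline f)\cdot\E_{1\le m\le R}S^m(g\otimes\overline g)\,d\mu_\cW
\longrightarrow\int f\cdot(H*\overline f)\,d\mu=0 .
\]

(b) Let $f\perp\cC$ and $F=\prod_{i=1}^r H_i*g_i$, with the $g_i$ bounded. Let $\sigma$ be the $S$-invariant measure $d\mu_x(y_1)\cdots d\mu_x(y_r)\,d\mu(x)$ on $X^{r+1}$. Then
\[
\int \overline fF\,d\mu=\int\Phi\cdot\prod_{i=1}^rH_i(x,y_i)\,d\sigma,\qquad\Phi=\overline{f(x)}\prod_{i=1}^rg_i(y_i).
\]
We have $|\int\overline\Phi\cdot S^m\Phi\,d\sigma|\ll\norm{\E(f\cdot S^m\overline f\mid\cW)}_1$. By (a) and the mean ergodic theorem, $\Phi$ is orthogonal to the $S$-invariant functions. As $\prod_iH_i(x,y_i)$ is invariant, $F\perp f$. Hence $F\in\cC$. So $\cC$ is the closure of a unital, conjugation-closed algebra of bounded functions, and is therefore $L^2$ of the $\sigma$-algebra they generate.
\end{proof}

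\begin{proof}[Proof of Proposition~\ref{P:join}]
The join of a chain of $\lambda$-independent factors is $\lambda$-independent. By Zorn's lemma there is a maximal $\lambda$-independent factor $\cW\supseteq\cK$. Fix $S=T^v$ with $v\in V$. We show that $\cW^+$ is $\lambda$-independent. Then $\cW^+=\cW$ by maximality, and Lemma~\ref{L:FZ}(a) gives \eqref{E:wm}.

Consider the $S$-invariant measure
\[
d\rho(\mathbf x,\mathbf y)=d\mu_{x_1}(y_1)\cdots d\mu_{x_k}(y_k)\,d\lambda(\mathbf x)
\]
on $X^k\times X^k$. Each pair $(x_i,y_i)$ has law $\mu_\cW$. Because $\cW$ is $\lambda$-independent, $\mathbf y$ has law $\mu^{\otimes k}$. For kernels $H_i$ and bounded $g_i$, put $G=g_1\otimes\dots\otimes g_k$. Then
\begin{equation}\label{E:kernel}
\int\bigotimes_{i=1}^k(H_i*g_i)\,d\lambda=\int\prod_{i=1}^kH_i(x_i,y_i)\cdot G(\mathbf y)\,d\rho .
\end{equation}
The product of the kernels is $S$-invariant. By the mean ergodic theorem we may thus replace $G$ by $\E(G\mid\cI)$, where $\cI$ is the $\sigma$-algebra of $S$-invariant sets of $(X^k,\mu^{\otimes k})$. By (E), $\cI\subseteq\cK^{\otimes k}\subseteq\cW^{\otimes k}$. Hence \eqref{E:kernel} is unchanged when each $g_i$ is replaced by $\E(g_i\mid\cW)$.

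Now $H_i*\E(g_i\mid\cW)=(H_i*1)\cdot\E(g_i\mid\cW)$. The function $H_i*1$ is $S$-invariant, so it is a constant $c_i$. Using the $\lambda$-independence of $\cW$ once more, we find that \eqref{E:kernel} equals $\prod_ic_i\int g_i\,d\mu$. The same computation applies with $\mu^{\otimes k}$ in place of $\lambda$ and gives the same value. So \eqref{E:indep} holds for the functions $H_i*g_i$, and these span a dense subspace of $L^2(\cW^+)$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

Let $a$ be any admissible sequence. By Lemma~\ref{L:hardy}, this includes the sequence of Theorem~\ref{T:main}. Write
\[
\cA_N(f_1,\dots,f_d)=\E_{1\le n\le N}\,T_1^{a(n)}f_1\cdots T_d^{a(n)}f_d .
\]

\begin{proposition}\label{P:char}
Suppose that $T^v$ is weakly mixing relative to a factor $\cW$ for every $v\in V$. If $f_1,\dots,f_d\in L^\infty(\mu)$ and $\E(f_i\mid\cW)=0$ for some $i$, then $\cA_N(f_1,\dots,f_d)\to0$ in $L^2(\mu)$.
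\end{proposition}

\begin{proof}
We may assume that $i=1$ and that the functions are bounded by $1$. With $P_N$ from Proposition~\ref{P:taylor}, the tuple $\q=(P_Ne_1,\dots,P_Ne_d,0)$ is a standard PET-tuple. So $\Lambda(\q,f_1)=0$ by Proposition~\ref{P:pet}. Put
\[
B_N=\E_{0\le n<L(N)}\,T_1^{a(N+n)}f_1\cdots T_d^{a(N+n)}f_d .
\]
Lemma~\ref{L:round}, with $\overline{B_N}$ as the last function, gives $\norm{B_N}_2\to0$. Starting from a large integer $N_0$, split the integers into consecutive blocks $[N_j,N_{j+1})$ with $N_{j+1}=N_j+L(N_j)$. The averages over these blocks tend to $0$. Since $L(N)\prec N$, the last, incomplete block in $[1,N]$ has length $o(N)$, and the claim follows.
\end{proof}

\begin{theorem}\label{T:spec}
Suppose that a system satisfies the following two conditions.
\begin{itemize}
\item[(S1)] $T^v$ is ergodic for every $v\in V$.
\item[(S2)] $\E_{1\le n\le N}(\zeta_1\cdots\zeta_d)^{a(n)}\to0$ whenever each $\zeta_i$ is an eigenvalue of $T_i$ and some $\zeta_i\ne1$.
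\end{itemize}
Then $(T_1^{a(n)})_n,\dots,(T_d^{a(n)})_n$ are jointly ergodic.
\end{theorem}

\begin{proof}
By multilinearity it suffices to show that $\cA_N(f_1,\dots,f_d)\to0$ when some $f_i$ has integral zero. The map $x\mapsto(f_i(T^ux))_{i,u}$ sends the system to a shift on a compact metric space, which inherits (S1) and (S2). So we may work in the setting of Section~\ref{S:join}.

Define self-joinings $\lambda_N$ on $X^{2d}$ by
\[
\int g_1\otimes\dots\otimes g_{2d}\,d\lambda_N=\int\cA_N(g_1,\dots,g_d)\,\cA_N(g_{d+1},\dots,g_{2d})\,d\mu .
\]
Every subsequence has a further subsequence along which $\lambda_N$ converges weakly to a self-joining $\lambda$. It suffices to prove the claim along the latter. Since all marginals are $\mu$, these integrals converge for all bounded $g_i$, and not only for continuous ones.

If $g_1,\dots,g_{2d}$ are eigenfunctions, not all constant, then one of the two averages on the right tends to $0$ by (S2). In this case $\prod_i\int g_i\,d\mu=0$ as well. Hence $\cK$ is $\lambda$-independent.

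Let $\cW$ be given by Proposition~\ref{P:join}, and put $\tilde f_i=\E(f_i\mid\cW)$. By Proposition~\ref{P:char} and then \eqref{E:indep}, along the subsequence we have
\[
\lim\norm{\cA_N(f_1,\dots,f_d)}_2^2=\lim\bigl\Vert\cA_N(\tilde f_1,\dots,\tilde f_d)\bigr\Vert_2^2
=\int\bigotimes_{i=1}^d\tilde f_i\otimes\bigotimes_{i=1}^d\overline{\tilde f_i}\,d\lambda
=\prod_{i=1}^d\Bigl|\int f_i\,d\mu\Bigr|^2=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{T:main}]
Assume joint ergodicity. Taking all functions but one equal to $1$ shows that each $T_i$ is ergodic. If $f$ is bounded and $T_iT_j^{-1}$-invariant, take $f_i=f$, $f_j=\overline f$ and the other functions equal to $1$. Integrating gives $\int|f|^2d\mu=|\int f\,d\mu|^2$, so $f$ is constant. This proves (S1). Taking the $f_i$ to be eigenfunctions proves (S2).

To obtain (i) and (ii), we apply Theorem~\ref{T:spec} with $d=1$ to $S=T_iT_j^{-1}$ and to $S=T_1\times\dots\times T_d$. We must check that $S$ is ergodic and that $\E_{1\le n\le N}\zeta^{a(n)}\to0$ for each eigenvalue $\zeta\ne1$ of $S$.

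The transformation $T_iT_j^{-1}$ is ergodic, so each of its eigenfunctions $\chi$ is an eigenfunction of $T_i$, while $\overline\chi$ is one of $T_j$. Thus $\zeta=\zeta_i\zeta_j$ for eigenvalues $\zeta_i$ of $T_i$ and $\zeta_j$ of $T_j$, and (S2) applies. By (E), the eigenvalues of $T_1\times\dots\times T_d$ are the products $\zeta_1\cdots\zeta_d$, so (S2) applies here too. Finally, (S2) shows that such a product equals $1$ only if every $\zeta_i=1$. By (E), $T_1\times\dots\times T_d$ is therefore ergodic.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T:main}]
If $(S^{a(n)})_n$ is ergodic, then $S$ is ergodic. So (i) and (ii) imply (S1). Applying (ii) to a tensor product of eigenfunctions gives (S2). Theorem~\ref{T:spec} now gives joint ergodicity.
\end{proof}

\section{More general iterates}\label{S:general}

Section~\ref{S:proof} used only the admissibility of $a$, so we have proved the following.

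\begin{theorem}\label{T:general}
The equivalence in Theorem~\ref{T:main} holds for every admissible sequence $a$.
\end{theorem}

We check that this contains \cite[Theorem~6.1]{DKS}. Let $\cR$ be the class of smooth germs $g$ for which all the limits
\[
\alpha_j(g)=\lim_{x\to\infty}\frac{xg^{(j+1)}(x)}{g^{(j)}(x)},\qquad j\ge0,
\]
exist and are finite. The tempered functions considered in \cite{DKS} belong to $\cR$ by definition. Strongly non-polynomial Hardy field functions belong to $\cR$ by L'H\^opital's rule, since each of their derivatives lies between two powers of $x$ in absolute value.

\begin{lemma}\label{L:temp}
Let $b=p+g+g_1$, where $p$ is a polynomial, $g\in\cR$, $g_1\in\cR\cup\{0\}$ and $g_1\prec g$. If $\alpha=\alpha_0(g)$ is positive and not an integer, then $b$ is admissible.
\end{lemma}

\begin{proof}
Integration gives $|g^{(j)}|=x^{\alpha_j(g)+o(1)}$. If $\alpha_j(g)\ne0$, then $g^{(j+1)}\asymp g^{(j)}/x$, and so $\alpha_{j+1}(g)=\alpha_j(g)-1$. Hence $\alpha_j(g)=\alpha-j\neq0$ and $g^{(j)}\asymp g/x^j$ for all $j$. Also $g_1^{(j)}\ll g_1/x^j\prec g^{(j)}$. For $K>\max\{\alpha,\deg p\}$ we get $b^{(K)}\asymp g/x^K$ and $b^{(K+1)}\ll g/x^{K+1}$. Since $|g|=x^{\alpha+o(1)}$, this gives \eqref{E:adm}.
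\end{proof}

Theorem~6.1 of \cite{DKS} concerns the iterates $[c_1h(n)+c_2t(n)]$ with $t$ tempered. Its third case is Theorem~\ref{T:main}. In its first two cases, one of $c_1s_h$ and $c_2t$ dominates the other. Call the larger one $g$ and the smaller one $g_1$. By the recursion for $\alpha_j(g)$ just used, the non-vanishing conditions imposed there say that $\alpha_0(g)$ is a positive non-integer. So Lemma~\ref{L:temp} and Theorem~\ref{T:general} apply.

\begin{remark}
Case~1 of Proposition~\ref{P:pet} needs slopes that tend to zero. The method therefore does not treat polynomial iterates, which Theorem~\ref{T:main} also excludes. For these, and for families of different Hardy sequences, see \cite{FK2,DKKST2}.
\end{remark}

\end{document}
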